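\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\seff}{\sin^2\theta^\ell_{\rm eff}}
\newcommand{\mb}{\bar m_t}
\newcommand{\ab}{\bar a}
\newcommand{\NS}{{\rm NS}}
\newcommand{\SV}{{\rm SV}}
\newcommand{\SA}{{\rm SA}}
\renewcommand{\Re}{{\rm Re}\,}

\title{\bf QCD and the Reach of Future Electroweak Fits:\\ The $Z$ Width, $S$, and $T$ at Order $\alpha\alpha_s^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The reach of a future $Z$ factory for the oblique parameters $S$ and $T$ depends on predictions for $m_W$, $\seff$, and the $Z$ width. Top-quark QCD corrections to the first two have recently been computed at four loops, but for the width only the leading $m_t^2$ term is included beyond two loops. We obtain the three-, four-, and five-loop QCD corrections to the leptonic $Z$ width at order $m_t^0$, together with the main power corrections. The four-loop term is twice as large as the three-loop term and has the opposite sign. The sum is $\delta\rho_\ell=(-9.0\pm1.0)\times10^{-6}$, equivalent to $-22$~keV in $\Gamma_Z$, or almost twice the projected FCC-ee error. We also find the five-loop $m_t^0$ terms in $m_W$ and $\seff$ up to two constants, and identify a four-loop logarithm in the literature that conflicts with the known hadronic cross section. The estimated QCD uncertainty on the width input to the fit falls from 230~keV to 3~keV. Once the remaining electroweak orders are under control, this shrinks the FCC-ee $(S,T)$ ellipse by a factor of about two in area, and improves the errors by about an order of magnitude if $U$ is left free.
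\end{abstract}

\section{Introduction}
\label{sec:intro}

Now that the Higgs mass is known, the Standard Model has no freedom left in its predictions for the $W$ and $Z$ bosons. A deviation at a future $e^+e^-$ collider would be evidence for new particles, and the oblique parameters $S$ and $T$~\cite{PT} are the usual measure of this sensitivity. Fan, Reece, and Wang~\cite{FRW} estimated the reach of the ILC, FCC-ee, and CEPC from three observables: $m_W$, $\seff$, and $\Gamma_Z$. Their best ellipse crosses the axes at $S=0.009$ and $T=0.006$. They assumed that three-loop corrections would become available, and assigned errors of 1~MeV, $1.5\times10^{-5}$, and 80~keV to what would remain. The first two were attributed to four-loop QCD effects. The current FCC-ee projections~\cite{FSR} lie well below all three numbers.

Our goal in this paper is to bring the corrections of order $\alpha\alpha_s^n$ under control for the whole fit. The two-loop terms have long been known~\cite{twoloop}, and the part proportional to $m_t^2$, denoted $\Delta\rho$, is known at four loops~\cite{rho4}. For $m_W$ and $\seff$, the other terms were computed at three loops in refs.~\cite{CKS,PRV}. The closest work to ours is that of Maier and Marquard~\cite{MM}, who recently extended the top--bottom contribution to four loops and called for the fifth. None of these higher-order calculations treats the $Z$ width. Its best predictions~\cite{DFGRU} stop at ${\cal O}(\alpha\alpha_s)$ apart from $\Delta\rho$, with an estimated error of 230~keV from ${\cal O}(\alpha\alpha_s^2)$ alone. The 2026 European Strategy study~\cite{PPG} lists this order as a future calculation.

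We fill this gap and go two orders further. The fit can be arranged so that it needs only a prediction for the \emph{leptonic} width. Quarks affect that width through the derivative of the $Z$ self-energy. The derivative removes the unknown five-loop vacuum diagrams at order $m_t^0$, and what is left is fixed by the QCD corrections to hadronic $Z$ decay. These are known through $\alpha_s^4$~\cite{BCK,BCKR}.

We draw on an extensive older literature. The choice of three leptonic observables goes back to Altarelli and Barbieri~\cite{AB}. The derivative term is the Standard Model analogue of the parameter $V$ of ref.~\cite{MBL}, and the $\pi^2$ terms generated by continuation to timelike momenta were studied in ref.~\cite{pi2}. We take the multiloop current correlators from the literature. Our contribution is to derive the electroweak corrections from them and to assess the effect on the fit.

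The paper is organized as follows. In Sec.~\ref{sec:fit}, we set up the fit, state the new corrections, and present the FCC-ee reach. In Sec.~\ref{sec:details}, we derive the corrections, compare with ref.~\cite{MM}, and estimate what is missing. In Sec.~\ref{sec:todo}, we list the remaining priorities. We conclude in Sec.~\ref{sec:conclusion}.

\section{Global Fit of Leptonic Observables with Oblique Corrections}
\label{sec:fit}

We write $s^2=1-c^2$ for the weak mixing angle in correction terms, and define $\rho_\ell$ by
\begin{equation}
\Gamma_\ell=\frac{G_Fm_Z^3}{24\sqrt2\,\pi}\,\rho_\ell\,(1+v_\ell^2),\qquad v_\ell=1-4\seff ,
\end{equation}
with QED radiation factored out. In terms of the measured ratio $R_\ell=\Gamma_{\rm had}/\Gamma_\ell$, and up to a known $\tau$ mass correction,
\begin{equation}
\Gamma_Z=\Gamma_\ell\left(R_\ell+3+3\,\Gamma_\nu/\Gamma_\ell\right).
\label{eq:GZ}
\end{equation}
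At order $\alpha\alpha_s^n$ the same factor $\rho_\ell$ multiplies $\Gamma_\nu$ and $\Gamma_\ell$, so their ratio depends on $\alpha_s$ only through the measured $\seff$. Thus $\Gamma_Z$ and $R_\ell$ determine $\rho_\ell$ without any calculation of the $Zq\bar q$ vertices. Their unknown ${\cal O}(\alpha\alpha_s^2)$ corrections drop out of the fit.

The deviations from the Standard Model can be collected in three combinations~\cite{PT,AB}:
\begin{align}
y_1&\equiv\delta\ln\rho_\ell=\alpha T,\nonumber\\
y_2&\equiv\frac{c^2-s^2}{s^2c^2}\,\delta\seff-\delta\ln\frac{\alpha(m_Z)}{G_Fm_Z^2}=\frac{\alpha S}{4s^2c^2}-\alpha T,\label{eq:y}\\
y_3&\equiv\delta\ln\frac{m_W^2}{m_Z^2\cos^2\theta^\ell_{\rm eff}}=\alpha T-\frac{\alpha S}{4c^2}+\frac{\alpha U}{4s^2}.\nonumber
\end{align}
Here $\alpha(m_Z)$ includes the running from all quarks. Let the $y_i$ have independent Gaussian errors $\sigma_i$, and set $w_i=\sigma_i^{-2}$. For $U=0$, inverting the $2\times2$ Fisher matrix gives
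\begin{equation}
\delta S=\frac{4s^2c^2}{\alpha}\sqrt{\frac{w_1+w_2+w_3}{\cal W}},\qquad
\delta T=\frac1\alpha\sqrt{\frac{w_2+s^4w_3}{\cal W}},
\label{eq:fit}
\end{equation}
where ${\cal W}=w_1w_2+s^4w_1w_3+c^4w_2w_3$. The area of the ellipse is proportional to ${\cal W}^{-1/2}$. If $U$ is free, eq.~(\ref{eq:y}) can be inverted directly.

\subsection{QCD Corrections to the Three Observables}
\label{sec:results}

Let $a=\alpha_s^{(5)}(m_Z)/\pi$, $x=m_Z^2/M_t^2$, and $l=\ln x$, where $M_t$ is the pole mass. The $Z$ couplings of a quark are $t_q=2I_{3q}$ and $v_q=t_q-4Q_qs^2$. We define
\begin{equation}
\xi=\frac{G_Fm_Z^2}{8\sqrt2\,\pi^2},\qquad N=\sum_q(1+v_q^2),\qquad V=\sum_q v_q,
\end{equation}
with sums over the five light flavors. Our main result is that, to first order in $\alpha$, quark loops contribute $\Delta\rho+\xi\,\Re{\cal D}$ to $\rho_\ell$, where
\begin{align}
\Re{\cal D}={}&N\left(1+a+1.4092\,a^2-36.939\,a^3-258.36\,a^4\right)-V^2\left(0.4132\,a^3+4.984\,a^4\right)\nonumber\\
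&+(-3.0833+l)\,a^2+\left(-3.376+3.7222\,l+1.9167\,l^2\right)a^3\nonumber\\
&+\left(348.79-17.664\,l+14.660\,l^2+3.6736\,l^3\right)a^4+{\cal D}_{\rm pow}+{\cal O}(a^5).
\label{eq:main}
\end{align}
The term ${\cal D}_{\rm pow}$ vanishes as $x\to0$ and is given in Sec.~\ref{sec:power}. At order $m_t^0$, eq.~(\ref{eq:main}) is complete through five loops.

For numerical values we use $m_Z=91.1876$~GeV, $m_W=80.362$~GeV, $M_t=172.5$~GeV, $\alpha_s(m_Z)=0.1180$, $\alpha=1/128.9$, and $s^2=0.2315$. Then $\xi=8.686\times10^{-4}$, $N=6.7267$, $V^2=1.7126$, and $l=-1.2750$. The terms beyond two loops are
\begin{equation}
\delta\rho_\ell=\xi\left(4.32\,a^2-258.9\,a^3-1359\,a^4\right)=(5.29-11.92-2.35)\times10^{-6}=-9.0\times10^{-6}.
\label{eq:num}
\end{equation}
Notice that stopping at three loops would give the wrong sign. Since $\rho_\ell$ is normalized to $G_F$, a prediction organized in terms of $\alpha$ and $m_W$ must include $\Delta r$ to the same order.

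For the other two observables we find the shifts
\begin{equation}
\delta m_W=+0.17~{\rm MeV},\qquad \delta\seff=-2.8\times10^{-7}.
\label{eq:num2}
\end{equation}
They consist of the four- and five-loop contributions of the first two quark generations to $m_W$, and the remaining five-loop terms of order $m_t^0$. The latter are determined up to two constants, which we define in Sec.~\ref{sec:SU} and omit from eq.~(\ref{eq:num2}). None of these terms is contained in ref.~\cite{MM}. Table~\ref{tab:status} summarizes the results.

\begin{table}[h]
\centering\small
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & Error in ref.~\cite{FRW} & Previous order & New shift & Remaining error & FCC-ee\\
\hline
$\Gamma_Z$, through $\rho_\ell$ [keV] & 80 & $\alpha\alpha_s$ & $-22$ & 3 & 13\\
$m_W$ [MeV] & 1 & $\alpha\alpha_s^3$ ($t,b$) & $+0.17$ & 0.05 & 0.24\\
$\seff$ [$10^{-6}$] & 15 & $\alpha\alpha_s^3$ ($t,b$) & $-0.28$ & 0.3 & 1.7\\
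\hline
\end{tabular}
\caption{Status of the QCD corrections. ``Previous order'' refers to terms beyond $\Delta\rho$. The remaining errors cover only the class $\alpha\alpha_s^n$ and are estimated in Sec.~\ref{sec:errors}. The last column is the projected experimental error~\cite{FSR}.}
\label{tab:status}
\end{table}

\subsection{Prospects for Electroweak Precision at FCC-ee}

We take the experimental errors in Table~\ref{tab:status}, together with $\delta m_Z=100$~keV, $\delta R_\ell/R_\ell=3.4\times10^{-6}$~\cite{FSR}, and $\delta G_F/G_F=0.5\times10^{-6}$. For $\alpha(m_Z)$ we consider relative errors of $3\times10^{-5}$~\cite{Janot} and $0.6\times10^{-5}$~\cite{Riembau}. From eq.~(\ref{eq:GZ}),
\begin{equation}
y_1=\frac{\delta\Gamma_Z}{\Gamma_Z}-0.70\,\frac{\delta R_\ell}{R_\ell}+0.47\,\delta\seff-3\,\frac{\delta m_Z}{m_Z}-\frac{\delta G_F}{G_F}.
\label{eq:y1}
\end{equation}
Adding the remaining QCD errors in quadrature, we obtain
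\begin{equation}
(\sigma_1,\sigma_2,\sigma_3)=(6.7,\ 8.3,\ 6.9)\times10^{-6}
\end{equation}
for the better value of $\alpha(m_Z)$. For the other value, $\sigma_2=30.5\times10^{-6}$. Shared inputs produce correlation coefficients of at most about 0.2, which we neglect.

To represent the previous state of the art, we set $\sigma_1=92\times10^{-6}$, corresponding to the 230~keV of ref.~\cite{DFGRU}, and leave $\sigma_2$ and $\sigma_3$ unchanged. The comparison is shown in Table~\ref{tab:fit}. For $U=0$ the area of the ellipse shrinks by a factor of 2.1 or 1.7, depending on $\alpha(m_Z)$. With $U$ free the width is indispensable, and the errors improve by factors of 8 to 14.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|ccc|ccc|}
\hline
 & & \multicolumn{3}{c|}{Previous} & \multicolumn{3}{c|}{This work}\\
Fit & $\delta\alpha/\alpha$ & $\delta S$ & $\delta T$ & $\delta U$ & $\delta S$ & $\delta T$ & $\delta U$\\
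\hline
$U=0$ & $3\times10^{-5}$ & 3.7 & 1.6 & -- & 2.4 & 0.77 & --\\
$U=0$ & $0.6\times10^{-5}$ & 1.3 & 1.2 & -- & 0.96 & 0.70 & --\\
$U$ free & $0.6\times10^{-5}$ & 8.5 & 12 & 8.5 & 0.98 & 0.86 & 1.1\\
\hline
\end{tabular}
\caption{Marginalized $1\sigma$ errors at FCC-ee in units of $10^{-3}$, from the experimental inputs and the ${\cal O}(\alpha\alpha_s^n)$ uncertainties. Other theory errors are not included. The top mass adds $1.2\times10^{-5}\,(\delta m_t/{\rm MeV})$ to $\delta T$ in quadrature.}
\label{tab:fit}
\end{table}

The shifts (\ref{eq:num}) and (\ref{eq:num2}) correspond to $(y_1,y_2,y_3)=(-9.0,-0.9,3.8)\times10^{-6}$. If they were omitted from the prediction, they would appear as new physics with $(S,T,U)=(-0.9,-1.2,1.3)\times10^{-3}$. Each of these is about one standard deviation.

We emphasize that Table~\ref{tab:fit} is not a total error budget. Missing terms of order $\alpha^2\alpha_s$ and $\alpha^3$ are each estimated at about 200~keV in $\Gamma_Z$~\cite{DFGRU}. The full gain will be realized only when those orders and their successors are under control.

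\section{Details of the QCD Corrections}
\label{sec:details}

In this section we derive the results of Sec.~\ref{sec:results}. We work to first order in $\alpha$ and treat all quarks except the top as massless.

\subsection{Reduction to Current Correlators}

Leptons carry no color, so a quark loop inside a leptonic vertex or box costs a second power of $\alpha$. All terms of order $\alpha\alpha_s^n$ therefore come from gauge boson self-energies. We write the propagators as $1/(q^2-m_0^2-\Pi)$ and define
\begin{equation}
\hat\Pi(q^2)=\frac{\Pi(q^2)-\Pi(0)}{q^2},\qquad \Delta\rho=\frac{\Pi_{WW}(0)}{m_W^2}-\frac{\Pi_{ZZ}(0)}{m_Z^2}.
\end{equation}
Real parts are understood in the observables. Relative to their bare values, the squared masses shift by $\Pi_{VV}(m_V^2)$ and $\seff$ by $-sc\,\hat\Pi_{\gamma Z}$. The quantities $G_F$, $\alpha(m_Z)$, and the $Z$ residue are multiplied by $1-\Pi_{WW}(0)/m_W^2$, $1+\hat\Pi_{\gamma\gamma}$, and $1+\Pi'_{ZZ}$, respectively~\cite{PT}. Taking the ratio of $\Gamma_\ell$ to $G_Fm_Z^3$ gives
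\begin{equation}
\rho_\ell-1=\Pi'_{ZZ}(m_Z^2)-\frac{\Pi_{ZZ}(m_Z^2)}{m_Z^2}+\frac{\Pi_{WW}(0)}{m_W^2}
=\Delta\rho+\left.\frac{d\hat\Pi_{ZZ}}{d\ln q^2}\right|_{m_Z^2}.
\label{eq:rho}
\end{equation}
The last term defines $\xi\,{\cal D}$. In the same way, the quark contributions to $y_2$ and $y_3$ take the form (\ref{eq:y}) with $\alpha T\to\Delta\rho$ and $S,U$ replaced by
\begin{align}
\alpha S_Q&=4s^2c^2\Big[\hat\Pi_{ZZ}-\hat\Pi_{\gamma\gamma}-\frac{c^2-s^2}{sc}\hat\Pi_{\gamma Z}\Big],\nonumber\\
\alpha U_Q&=4s^2\big[\hat\Pi_{WW}-c^2\hat\Pi_{ZZ}-2sc\,\hat\Pi_{\gamma Z}-s^2\hat\Pi_{\gamma\gamma}\big].
\end{align}
Here $\hat\Pi_{WW}$ is evaluated at $m_W^2$ and the others at $m_Z^2$.

We normalize the vector, axial, and charged-current correlators $P_V^{qq'}$, $P_A^{qq'}$, and $P_W$ so that free massless quarks give $\ln(-q^2)+{\rm const}$. Using $\xi=\alpha/(16\pi s^2c^2)$,
\begin{align}
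\hat\Pi_{ZZ}&=\xi\sum_{q,q'}\big(v_qv_{q'}P_V^{qq'}+t_qt_{q'}P_A^{qq'}\big), &
\hat\Pi_{\gamma Z}&=4sc\,\xi\sum_{q,q'}Q_qv_{q'}P_V^{qq'},\nonumber\\
\hat\Pi_{WW}&=4c^2\xi\sum_{\rm doublets}P_W, &
\hat\Pi_{\gamma\gamma}&=16s^2c^2\xi\sum_{q,q'}Q_qQ_{q'}P_V^{qq'}.
\end{align}
The mixing angle then cancels in $S_Q$ and $U_Q$:
\begin{align}
4\pi S_Q&=\sum_{q,q'}\Big[(t_qt_{q'}-2t_qQ_{q'}-2t_{q'}Q_q)P_V^{qq'}+t_qt_{q'}P_A^{qq'}\Big],\nonumber\\
4\pi U_Q&=4\sum_{\rm doublets}P_W-\sum_{q,q'}t_qt_{q'}\big(P_V^{qq'}+P_A^{qq'}\big).
\label{eq:SU}
\end{align}

\subsection{The $Z$ Width}

\subsubsection{Leading Power}

In the large-mass expansion, the $m_t^0$ term of any correlator $P$ is, at each order in $\alpha_s$, a polynomial in $\ln(-q^2)$ with real coefficients. The $m_t^2$ term of $\Pi_{ZZ}$ has no logarithm of $q^2$, since one would produce a term $m_t^2/q^2$ in the hadronic cross section. It is therefore entirely contained in $\Delta\rho$.

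Let $\partial=d/d\ln|q^2|$ at fixed $m_t$. The continuation $\ln(-q^2)\to\ln q^2-i\pi$ acts on a polynomial as $e^{-i\pi\partial}$. The spectral function is thus $r=\pi^{-1}\sin(\pi\partial)P$. The Adler function is $D=\partial P$ at spacelike momenta, and its real part at timelike momenta is $\cos(\pi\partial)\,\partial P$. Eliminating $P$,
\begin{align}
D_{\rm spacelike}&=\frac{\pi\partial}{\sin\pi\partial}\,r=r+\frac{\pi^2}{6}\partial^2r+{\cal O}(\partial^4r),\nonumber\\
\Re D_{\rm timelike}&=\pi\partial\cot(\pi\partial)\,r=r-\frac{\pi^2}{3}\partial^2r+{\cal O}(\partial^4r).
\label{eq:cot}
\end{align}
The constant term of $P$ does not appear. To all orders in $\alpha_s$, the $m_t^0$ correction to the leptonic width is therefore fixed by the spectral function that gives the hadronic width.

That spectral function is $Nr_\NS+V^2r_\SV+r_\SA$, the sum of nonsinglet, vector singlet, and axial singlet parts. For $q^2=m_Z^2$, refs.~\cite{BCK,BCKR} give
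\begin{align}
r_\NS={}&1+a+1.4092\,a^2-12.7671\,a^3-79.9806\,a^4,\nonumber\\
r_\SV={}&-0.4132\,a^3-4.9841\,a^4,\nonumber\\
r_\SA={}&(-3.0833+l)\,a^2+(-15.9877+3.7222\,l+1.9167\,l^2)\,a^3\nonumber\\
&+(49.0309-17.6637\,l+14.6597\,l^2+3.6736\,l^3)\,a^4.
\label{eq:r}
\end{align}
The derivative acts as $\partial l=1$ and $\partial a=-\beta_0a^2-\beta_1a^3-\beta_2a^4$, with $\beta_0=23/12$, $\beta_1=29/12$, and $\beta_2=9769/3456$. Through order $a^4$,
\begin{align}
\partial^2r_\NS&=2\beta_0^2a^3+(5\beta_0\beta_1+6\beta_0^2\times1.4092)\,a^4=7.3472\,a^3+54.221\,a^4,\nonumber\\
\partial r_\SA&=a^2+15.5417\,a^3+(89.168+3.0833\,l)\,a^4,\nonumber\\
\partial^2r_\SA&=-3.8333\,a^3-91.115\,a^4.
\label{eq:dr}
\end{align}
The fourth derivatives and $\partial^2r_\SV$ begin at $a^5$. Substituting eqs.~(\ref{eq:r}) and (\ref{eq:dr}) into the second line of eq.~(\ref{eq:cot}) gives eq.~(\ref{eq:main}).

This also explains the size of the four-loop term. In the nonsinglet channel the spacelike coefficient of $a^3$ is only $-0.68$. Continuation adds $-\pi^2\beta_0^2=-36.26$, three times what it adds to $r_\NS$, and all five flavors contribute with the same sign.

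\subsubsection{Power Corrections}
\label{sec:power}

There are three contributions to ${\cal D}_{\rm pow}$ at three loops. In the first, both $Z$ bosons couple to the same top loop. In Appendix~\ref{app:top} we find
\begin{equation}
{\cal D}_{\rm top}=-0.038-0.171\,a-0.513\,a^2-4.71\,a^3.
\label{eq:Dtop}
\end{equation}
In the second, a top loop is inserted in a gluon line of a light-quark correlator. Appendix~\ref{app:bubble} gives
\begin{equation}
\Re{\cal D}_{\rm ins}=-\frac{Nx}{135}\Big[\Big(l-\frac{17}{5}\Big)^2+\frac{449}{150}-\pi^2\Big]a^2=-0.209\,a^2.
\label{eq:Dins}
\end{equation}
The third is the axial singlet. Its power terms are~\cite{MMM}
\begin{equation}
P_\SA\supset-\frac{a^2}{2}\sum_{n\ge1}\Big[A_n+B_n\ln\frac{-q^2}{M_t^2}\Big]\Big(\frac{q^2}{4M_t^2}\Big)^n,
\label{eq:PSA}
\end{equation}
with $(A_1,B_1)=(1.970,-0.6914)$ and $(A_2,B_2)=(0.3832,-0.1867)$. Differentiating gives $-0.078\,a^2$. Higher powers of $x$ change the total $a^2$ coefficient by about 0.01, or $10^{-8}$ in $\rho_\ell$. Table~\ref{tab:pieces} collects all the terms entering eq.~(\ref{eq:num}).

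\begin{table}[h]
\centering
\begin{tabular}{|l|r|r|r|}
\hline
 & $a^2$ & $a^3$ & $a^4$\\
\hline
Nonsinglet, order $m_t^0$ & $9.479$ & $-248.47$ & $-1737.9$\\
Vector singlet, order $m_t^0$ & $0$ & $-0.71$ & $-8.5$\\
Axial singlet, order $m_t^0$ & $-4.358$ & $-5.01$ & $387.5$\\
Power terms, top loop & $-0.513$ & $-4.71$ & omitted\\
Other power terms & $-0.287$ & omitted & omitted\\
\hline
Total & $4.32$ & $-258.9$ & $-1359$\\
\hline
\end{tabular}
\caption{Contributions to $\Re{\cal D}$ beyond two loops.}
\label{tab:pieces}
\end{table}

\subsection{The $W$ Mass and the Weak Mixing Angle}
\label{sec:SU}

Solving eq.~(\ref{eq:y}) for these observables gives
\begin{equation}
\delta\seff=3.61\times10^{-3}\,\delta S_Q,\qquad \delta m_W=(-290\,\delta S_Q+337\,\delta U_Q)~{\rm MeV}.
\label{eq:response}
\end{equation}

\subsubsection{The First Two Generations}

In eq.~(\ref{eq:SU}), the nonsinglet contribution of a massless doublet cancels in $S_Q$. In $4\pi U_Q$ it is $4[P_\NS(m_W^2)-P_\NS(m_Z^2)]$, where the constant term again drops out. Let $\tilde d_k$ be the coefficient of $Na^k$ in eq.~(\ref{eq:main}), and let $\lambda=\ln(m_W^2/m_Z^2)=-0.2527$. Integrating $\Re D_\NS$ between the two masses, the new terms from two doublets are
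\begin{align}
\frac\pi2\,\delta U_Q={}&\Big[\tilde d_3\lambda-(\beta_1+2\beta_0\tilde d_2)\frac{\lambda^2}{2}+\beta_0^2\frac{\lambda^3}{3}\Big]a^3\nonumber\\
&+\Big[\tilde d_4\lambda-(\beta_2+2\beta_1\tilde d_2+3\beta_0\tilde d_3)\frac{\lambda^2}{2}+(5\beta_0\beta_1+6\beta_0^2\tilde d_2)\frac{\lambda^3}{6}-\beta_0^3\frac{\lambda^4}{4}\Big]a^4\nonumber\\
={}&9.07\,a^3+71.6\,a^4.
\end{align}
This gives $\delta m_W=(0.103+0.031)$~MeV.

\subsubsection{The Third Generation and the Singlets}

Let $U_3$ be the rest of $U_Q$. At leading power its dependence on $m_Z$, like that of $S_Q$, comes only from massless cuts. Summing the weights in eq.~(\ref{eq:SU}) over five flavors, with $\sum t_q=-1$ and $\sum Q_q=1/3$, we find
\begin{equation}
\partial(4\pi S_Q)=\tfrac23D_\NS+\tfrac73D_\SV+D_\SA,\qquad
\partial(4\pi U_3)=-2D_\NS-D_\SV-D_\SA.
\label{eq:evol}
\end{equation}

To match ref.~\cite{MM}, we now use the $\overline{\rm MS}$ mass $\mb\equiv\mb(\mb)=162.5$~GeV and the coupling $\ab=\alpha_s^{(5)}(\mb)/\pi=0.03454$. Let $L=\ln(-q^2/\mb^2)$. We apply the first line of eq.~(\ref{eq:cot}) and Taylor expand about $L=0$. At that point $l=-\frac83\ab-14.695\,\ab^2$, by eq.~(\ref{eq:mass}). The result is
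\begin{align}
D_\NS={}&1+\ab+(1.4092-1.9167L)\,\ab^2+(-0.681-7.8187L+3.6736L^2)\,\ab^3\nonumber\\
&+(9.210-5.720L+27.111L^2-7.041L^3)\,\ab^4,\nonumber\\
D_\SV={}&-0.4132\,\ab^3+(-4.984+2.376L)\,\ab^4,\nonumber\\
D_\SA={}&(-3.0833+L)\,\ab^2+(-24.960+15.5417L-1.9167L^2)\,\ab^3\nonumber\\
&+(-125.47+125.43L-45.557L^2+3.674L^3)\,\ab^4.
\label{eq:DL}
\end{align}
Integrating eq.~(\ref{eq:evol}) gives the five-loop terms:
\begin{align}
4\pi S_Q\big|_{\ab^4}&=k_S+\Re\big[-130.96L+63.58L^2-9.161L^3-0.2551L^4\big]=k_S-696,\nonumber\\
4\pi U_3\big|_{\ab^4}&=k_U+\Re\big[112.03L-58.18L^2-2.888L^3+2.602L^4\big]=k_U+325.
\label{eq:five}
\end{align}
The numbers are for $L=\bar l-i\pi$, with $\bar l=\ln(m_Z^2/\mb^2)=-1.1555$. The constants $k_S$ and $k_U$ are the values at the spacelike point $q^2=-\mb^2$. They require five-loop vacuum and propagator integrals, and we have not computed them. Without them, $\delta S_Q=-7.9\times10^{-5}$ and $\delta U_3=3.7\times10^{-5}$. By eq.~(\ref{eq:response}), these shift $m_W$ by $0.035$~MeV and $\seff$ by $-2.8\times10^{-7}$. Adding the light doublets gives eq.~(\ref{eq:num2}).

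\subsection{Comparison with the Four-Loop Results}
\label{sec:compare}

The results of ref.~\cite{MM} involve the same correlators in different combinations, and so provide a check. In our notation their quantities are
\begin{align}
\Delta\bar r&=-\frac{c^2}{s^2}(\Delta\rho+3\xi F_r), & 3F_r&=4\pi\big[(c^2-s^2)U_3-2s^2S_Q\big],\nonumber\\
\Delta\kappa&=\frac{c^2}{s^2}(\Delta\rho+3\xi F_\kappa), & 3F_\kappa&=4\pi\big[c^2U_3-s^2S_Q\big].
\end{align}
Only $t$ and $b$ couple to the gauge bosons there, so the $\frac73$ in eq.~(\ref{eq:evol}) becomes $-\frac13$. The expansion parameter is the six-flavor coupling $a_6$, with $\ab=a_6+\frac{11}{72}a_6^3$~\cite{decoupling}.

We first check the power terms. The $a_6^2\,m_Z^2/\mb^2$ term of their $F_\kappa$ has the nonlogarithmic coefficient $0.1760-0.2935s^2-0.1939s^4$. Its $s^4$ part fixes the $W$ correlator. Adding our top loop, top insertion, and singlet to that correlator, we obtain
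\begin{align}
s^0:&\quad -0.1939+0.2213+0.0666+0.0821=0.1761,\nonumber\\
s^2:&\quad 0.3878-0.6369-0.0444=-0.2935,
\end{align}
in agreement up to rounding. The accompanying logarithms also agree.

At leading power, eqs.~(\ref{eq:evol}) and (\ref{eq:DL}) predict
\begin{align}
F_r\supset{}&\big[(0.0883+1.253s^2)\,\bar l+(0.4722-0.8519s^2)\,\bar l^{\,2}\big]a_6^2\nonumber\\
&+\big[(26.68-33.07s^2)\,\bar l+(0.01596-3.475s^2)\,\bar l^{\,2}+(-0.6034+1.088s^2)\,\bar l^{\,3}\big]a_6^3.
\label{eq:Fr}
\end{align}
All of these agree with ref.~\cite{MM} except the single logarithm at four loops. The October 2026 version of that paper has $30.95-38.57s^2$.

The imaginary part of $\Delta\kappa$ decides between the two, since it is proportional to the $e^+e^-\to b\bar b$ spectral function. Relative to the leading term, its $a_6^3$ coefficient at $\bar l=0$ must be $-12.767-0.413+0.153=-13.03$. The printed expression gives $-19.22$. We reproduce all three discrepant numbers if we drop $r_\SV$ and instead add $16\,r_\SV$ to the nonsinglet function of both currents. This suggests a problem in the treatment of the color factor $d^{abc}d^{abc}$, though we cannot locate it from the printed formulas. Using eq.~(\ref{eq:Fr}) would raise $m_W$ by a further $0.02$~MeV, and the four-loop constant may also be affected. Equations~(\ref{eq:main}) and (\ref{eq:five}) take no input from ref.~\cite{MM}.

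\subsection{Remaining Uncertainties}
\label{sec:errors}

The numbers in this subsection are estimates of missing terms, not bounds.
\begin{itemize}
\item \emph{The width.} The continuation terms at six loops follow from lower orders. With the spacelike coefficients $d_2=1.409$ and $d_3=-0.681$, the nonsinglet one is
\begin{equation}
\pi^4\beta_0^4-\frac{\pi^2}{2}\big(12\beta_0^2d_3+14\beta_0\beta_1d_2+3\beta_1^2+6\beta_0\beta_2\big)=765.
\end{equation}
It contributes $3.3\times10^{-7}$ to $\rho_\ell$. If the omitted four-loop power terms have ten times the coefficient of their three-loop counterparts, they contribute $1.3\times10^{-7}$. We assign a total error of $10^{-6}$ to allow also for the six-loop singlet and the other omitted terms.

\item \emph{The constants $k_S$ and $k_U$.} The printed results of ref.~\cite{MM} give lower-order constants $(-0.1,\,2.8,\,4.8,\,36)$ for $4\pi S_Q$ and $(1.0,\,0.6,\,-3.0,\,-42)$ for $4\pi U_3$. We allow $|k_S|,|k_U|\lesssim500$. This corresponds to $0.035$~MeV in $m_W$ and $2\times10^{-7}$ in $\seff$. We allow a further $0.03$~MeV and $10^{-7}$ for the discrepancy of Sec.~\ref{sec:compare}.

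\item \emph{The five-loop $\Delta\rho$.} In terms of $\mb$, the known series is $1-0.193a_6-3.970a_6^2-1.680a_6^3$~\cite{rho4}. A next coefficient of 30 would shift $\rho_\ell$ by $3.5\times10^{-7}$, $m_W$ by $0.02$~MeV, and $\seff$ by $10^{-7}$. This presumes that a threshold mass is converted directly to $\mb$. The series for $\Delta\rho$ in terms of the pole mass converges much more slowly~\cite{MM}.
\end{itemize}
Adding these in quadrature gives the errors in Table~\ref{tab:status}.

\section{To Do List for the Electroweak Fit}
\label{sec:todo}

With the class $\alpha\alpha_s^n$ estimated to be below the experimental errors, the priorities for $S$ and $T$ are the following.
\begin{itemize}
\item Compute the ${\cal O}(\alpha^2\alpha_s)$ and ${\cal O}(\alpha^3)$ corrections to $\rho_\ell$, $\Gamma_\nu/\Gamma_\ell$, and $\seff$, followed by the leading four-loop terms. The contributions with the most fermion loops are known~\cite{CF}, and so is the mixed three-loop correction to $m_W$~\cite{DFGU}. By eq.~(\ref{eq:GZ}), predictions for the hadronic widths are not needed.
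\item Measure $R_\ell$ to a few parts per million and $m_Z$ to 100~keV. By eq.~(\ref{eq:y1}), these errors are then comparable to that of $\Gamma_Z$.
\item Determine a short-distance top mass to better than 50~MeV, so that it does not dominate $\delta T$.
\end{itemize}

\section{Conclusions}
\label{sec:conclusion}

In this paper we extended the QCD corrections to the observables that determine $S$ and $T$. For the leptonic $Z$ width, the term of order $m_t^0$ is now known at five loops, three orders beyond existing predictions. The new terms sum to $-9.0\times10^{-6}$ and are dominated by the four-loop contribution. For $m_W$ and $\seff$, the corresponding five-loop terms are known up to two constants. Together these corrections move the fitted oblique parameters by about one FCC-ee standard deviation. We estimate that the remaining ${\cal O}(\alpha\alpha_s^n)$ uncertainties are at most about a quarter of the projected experimental errors. They should not prevent a determination of $S$ and $T$ at the $10^{-3}$ level, which now depends on the higher orders in $\alpha$ and on the extraction of the observables from data.

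\appendix

\section{Top-Quark Moments}
\label{app:top}

The nonsinglet top correlators have the expansion $P=-\frac34\sum_n\bar C_n\,(q^2/4\mb^2)^n$. Table~\ref{tab:moments} lists the coefficients for five light flavors at $\mu=\mb$.

\begin{table}[h]
\centering
\begin{tabular}{|c|r|r|r|r|}
\hline
 & $1$ & $a_6$ & $a_6^2$ & $a_6^3$\\
\hline
$\bar C_1^V$ & 1.0667 & 2.5547 & $3.821$ & $-9.692$\\
$\bar C_1^A$ & 0.5333 & 0.8461 & $-0.281$ & $-2.796$\\
$\bar C_2^V$ & 0.4571 & 1.1096 & $3.687$ & omitted\\
$\bar C_2^A$ & 0.1524 & 0.1416 & $0.131$ & omitted\\
\hline
\end{tabular}
\caption{Moments through three loops from ref.~\cite{MMM}, and at four loops from refs.~\cite{vector4,Sturm}. Each unit in the omitted entries changes the $a^3$ coefficient of ${\cal D}$ by less than $0.01$.}
\label{tab:moments}
\end{table}

We form $\bar C_n^A+v_t^2\bar C_n^V$ with $v_t^2=0.14643$ and substitute $a_6=\ab-\frac{11}{72}\ab^3$. We then multiply by $(M_t/\mb)^{2n}$, using~\cite{massrel}
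\begin{equation}
M_t/\mb=1+\tfrac43\ab+8.2366\,\ab^2+73.43\,\ab^3.
\label{eq:mass}
\end{equation}
This gives the coefficients of $(x/4)^n$:
\begin{equation}
c_1=0.6895+3.059\,\ab+16.12\,\ab^2+135.0\,\ab^3,\qquad
c_2=0.2193+1.474\,\ab+11.86\,\ab^2+112\,\ab^3.
\end{equation}
Running the coupling with $\ab=a+\beta_0l\,a^2+(\beta_0^2l^2+\beta_1l+\frac83\beta_0)a^3$, we obtain
\begin{equation}
c_1=0.6895+3.059\,a+8.64\,a^2+80.7\,a^3,\qquad
c_2=0.2193+1.474\,a+8.26\,a^2+66\,a^3.
\end{equation}
Then ${\cal D}_{\rm top}=-\frac34\sum_n n\,c_n(x/4)^n$ gives eq.~(\ref{eq:Dtop}).

\section{Top Loop in a Light-Quark Correlator}
\label{app:bubble}

The order-$a$ term of $D_\NS$ is an average over the gluon virtuality $k^2=\tau Q^2$, where $Q^2=-q^2$~\cite{Neubert}. The average of $\tau^u$ is~\cite{Broadhurst}
\begin{equation}
W(u)=\frac{32}{3(2+u)}\sum_{j=2}^\infty\frac{(-1)^j\,j}{[j^2-(1+u)^2]^2},\qquad W(0)=1.
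\end{equation}
In terms of the five-flavor coupling, a top loop multiplies the gluon propagator by
\begin{equation}
1+a\int_0^1dy\,y(1-y)\ln\big[1+y(1-y)k^2/M_t^2\big].
\end{equation}
Using the Mellin--Barnes representation of the logarithm, with $X=Q^2/M_t^2$, the correction per current is
\begin{equation}
D_{\rm ins}=a^2\int\frac{du}{2\pi i}\,\frac{\pi}{u\sin\pi u}\,\frac{\Gamma(2+u)^2}{\Gamma(4+2u)}\,W(u)\,X^u,\qquad 0<\Re u<1.
\end{equation}
We close the contour to the right. The leading term comes from a triple pole at $u=1$. For $u=1+\epsilon$, to relative order $\epsilon^2$,
\begin{align}
\frac{\pi}{u\sin\pi u}&=-\frac{1+\pi^2\epsilon^2/6}{\epsilon\,(1+\epsilon)},\qquad
W=\frac{4}{9\epsilon^2}\,\frac{1-31\epsilon^2/36}{(1+\epsilon/2)(1+\epsilon/3)},\nonumber\\
\frac{\Gamma(2+u)^2}{\Gamma(4+2u)}&=\frac1{30}\exp\Big[-\frac{47}{30}\epsilon+\Big(\frac{3019}{1800}-\frac{\pi^2}{6}\Big)\epsilon^2\Big].
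\end{align}
The product of these factors and $X^u$ is
\begin{equation}
-\frac{2X}{135\,\epsilon^3}\exp\Big[\Big(\ln X-\frac{17}{5}\Big)\epsilon+\frac{449}{300}\epsilon^2\Big].
\end{equation}
Taking minus the residue,
\begin{equation}
D_{\rm ins}=\frac{a^2X}{135}\Big[\Big(\ln X-\frac{17}5\Big)^2+\frac{449}{150}\Big]+{\cal O}(X^2\ln^2X).
\end{equation}
Continuing to $X=xe^{-i\pi}$ and multiplying by $N$ gives eq.~(\ref{eq:Dins}). As a check, integrating once in $\ln X$ gives $P=\frac{a^2X}{135}[(\ln X-\frac{22}5)^2+\frac{599}{150}]$. Its spectral function is $a^2x\,(\frac{44}{675}-\frac{2}{135}l)$, the known correction to the hadronic cross section~\cite{Chetyrkin}.

\end{document}
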